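\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mquestion*}{Main Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for nonlinear gravitational instabilities]{Sharp thresholds for nonlinear gravitational instabilities of expanding Newtonian universes, with and without damping}
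\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Liu proved that a family of homogeneous blowup solutions of the Euler--Poisson system with pressure is stable under spherically symmetric, log-periodic perturbations, once a damping term and an entropy source are added. His theorem needs a damping constant $\kappa>7/6$, a matter constant $\iota^3\le 1/5$ and an entropy exponent $\omega=-8/5$. We allow perturbations that are neither symmetric nor periodic, and determine exactly for which $(\kappa,\iota,\omega)$ in the hyperbolic range stability holds. For $\omega=-8/5$ the condition is $\kappa>1/6$ and $\iota^3<3/8$. We then remove both sources, and stability becomes false. In spherical symmetry, however, each small perturbation of the density and entropy admits exactly one initial velocity leading to a nearly homogeneous blowup, provided $\iota^3<97/100$. This threshold is also exact. Finally, for spherical log-periodic solutions of any size, with shocks allowed, we bound the mean density contrast from below by that of a homogeneous blowup.
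\end{abstract}

\maketitle

\section{Introduction}

In the linear theory of gravitational instability, the density contrast of an expanding Newtonian universe grows like $t^{2/3}$ \cite{Bonnor}. That theory says nothing once the contrast is of order one, and the exact solutions usually used beyond this point ignore pressure. Liu \cite{LiuPRD} found homogeneous solutions with a nontrivial pressure gradient whose density contrast blows up. In \cite{Liu} he showed that the blowup survives certain inhomogeneous perturbations if two source terms are added to the equations. This article determines when that is so, and what remains true without the sources.

We work with the \textit{dimensionless Euler--Poisson system} of \cite{Liu},
\begin{equation}\label{e:EP}
\begin{gathered}
\partial_t\rho+\dv(\rho v)=0,\qquad
\partial_tv+v\cdot\nabla v+\frac{\nabla p}{\rho}+\nabla\phi=\mathcal D,\\
\partial_ts+v\cdot\nabla s=\mathcal S,\qquad \Delta\phi=4\pi\rho,\qquad p=Ke^s\rho^{4/3},
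\end{gathered}
\end{equation}
for $t\ge1$ and $x\in\R^3\setminus\{0\}$. We replace $K>0$ by the root $\mu\in(0,1)$ of
\begin{equation}\label{e:mu}
9K\Bigl(\frac{\mu}{6\pi}\Bigr)^{1/3}=1-\mu ,
\end{equation}
which is denoted by $\iota^3$ in \cite{Liu}.

\subsection{Review of the homogeneous models}
If $a''=-2/(9a^2)$, then
\begin{equation}\label{e:ref}
\rho_r=\frac{\mu}{6\pi a^3},\qquad v_r=\frac{a'}{a}x,\qquad \phi_r=\frac{\mu|x|^2}{9a^3},\qquad s_r=\ln\frac{|x|^2}{a^2}
\end{equation}
solves \eqref{e:EP} with $\mathcal D=\mathcal S=0$. Two cases are relevant.
\begin{enumerate}[leftmargin=*,label=(R\arabic*)]
\item \underline{The background universe} has $a=t^{2/3}$. The \textit{density contrast} $\varrho$ of any solution is measured against it, so that $1+\varrho=6\pi t^2\rho/\mu$.
\item \underline{The reference solutions} have $a(1)=(1+\beta)^{-1/3}$ and $a'(1)/a(1)=\frac23-\gamma$, where $\beta,\gamma>0$. Their density contrast $f=t^2a^{-3}-1$ is the function $f$ of \cite{LiuPRD,Liu}. It increases to $+\infty$ at a time $t_m$.
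\end{enumerate}
The equation for $a$ is the classical one of radial free fall. Hence $t_m$ is finite for all $\beta,\gamma>0$, and $f\sim t_m^2(t_m-t)^{-2}$ (see Lemma \ref{t:ode}).

The model of \cite{Liu} has the sources and the initial entropy
\begin{equation}\label{e:src}
\begin{gathered}
\mathcal D=-\frac{\kappa f'}{1+f}(v-v_r),\qquad
\mathcal S=-\Bigl(\frac23+\omega\Bigr)\dv(v-v_r)+\frac{2x\cdot(v-v_r)}{|x|^2},\\
s=s_r+\Bigl(\frac23+\omega\Bigr)\ln\frac{\rho}{\rho_r}\quad\text{at }t=1 .
\end{gathered}
\end{equation}
The main result there \cite[Theorem 1.1]{Liu} states that the \textit{relative deviation}
\[
\mathscr R(t):=\sup_{x\neq0}\Bigl\{\Bigl|\frac\varrho f-1\Bigr|+\Bigl|\frac{\partial_t\varrho}{f'}-1\Bigr|+\frac{|x||\nabla\varrho|}{1+f}+\frac{1+f}{f'}\frac{|v-v_r|}{|x|}\Bigr\}
\]
stays small on $[1,t_m)$. It assumes $\omega=-8/5$, $\kappa>7/6$ and $\mu\le1/5$. The perturbation must be spherically symmetric, small in $H^5$, and \textit{log-periodic}, that is, $1$-periodic in $\ln|x|$. Blowup in finite time is concluded for $\gamma>1/3$.

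\subsection{Questions}
These hypotheses raise the following problems.
\begin{mquestion*}\
\begin{enumerate}[leftmargin=*]
\item For which $\kappa,\mu,\omega$ is the blowup stable? Are symmetry and periodicity needed?
\item Is it stable when $\mathcal D=\mathcal S=0$? If not, which data still lead to it?
\item When $\mathcal D=\mathcal S=0$, how fast does the density contrast grow far from the homogeneous solutions?
\end{enumerate}
\end{mquestion*}

\subsection{Assumptions of the model}
Fix $\beta,\gamma>0$ and put $X=x/a$, $\zeta=\ln|X|$ and $\theta=X/|X|$. Our unknown is
\[
u=(\sigma,W),\qquad \sigma=\ln\frac{\rho}{\rho_r},\qquad W=3a^{3/2}\,\frac{v-v_r}{|x|}.
\]
Let $Z$ range over $\partial_\zeta=X\cdot\nabla$ and the three rotation fields, and let $dV=d\zeta\,d\theta$. We use the uniformly local Sobolev norms
\[
\|u\|_k^2=\sup_{z\in\R}\sum_{|I|\le k}\int\sech(\zeta-z)\,|Z^Iu|^2\,dV .
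\]
For spherical log-periodic functions they are equivalent to the norms of $H^k(\R/\mathbb Z)$.
\begin{enumerate}[leftmargin=*,label=(A\arabic*)]
\item\label{A1} \underline{Gravity.} In all results, the acceleration is measured relative to the centre:
\[
\nabla\phi=\nabla\phi_r+\lim_{L\to\infty}\int_{|y|<L}\Bigl(\frac{x-y}{|x-y|^3}+\frac{y}{|y|^3}\Bigr)(\rho-\rho_r)(t,y)\,dy .
\]
In spherical symmetry this is the usual force, as in \cite{Liu}.
\item\label{A2} \underline{Sources.} In \eqref{e:src} we allow every $\kappa\in\R$ and every $\omega>-2$. The latter is the range in which the sound speed is real and positive.
\item\label{A3} \underline{Data.} The space $\cX^k$ of data, with norm $|\cdot|_k$, is either of the following.

\noindent\textit{Class I (no decay).} Let $G\subset O(3)$ act irreducibly on $\R^3$, for instance $O(3)$ itself or the twelve rotations of a tetrahedron. Then $\cX^k$ consists of the $G$-equivariant $u$ with $|u|_k:=\|u\|_k<\infty$.

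\noindent\textit{Class II (no symmetry).} Call $u$ \textit{affine} if $\sigma$ is constant and $W=A\theta$ for a constant matrix $A$. Fix $\alpha\in(0,1)$ and smooth $\chi_\pm(\zeta)$ with $\chi_-+\chi_+=1$ and $\chi_\pm=1$ for $\pm\zeta\ge1$. Then $\cX^k$ consists of the $u=\chi_-u_-+\chi_+u_++\tilde u$ with $u_\pm$ affine and
\[
|u|_k:=|u_-|+|u_+|+\|\cosh(\alpha\zeta)\tilde u\|_k<\infty .
\]
\end{enumerate}

\begin{remark}
Class I contains all the data of \cite{Liu}. Class II contains all small, smooth, compactly supported perturbations of $(\rho,v)$ on $\R^3$ that leave the centre at rest. Some restriction on the quadrupole is needed to keep the force of the size of $\nabla\phi_r$. Indeed, if $\rho-\rho_r$ is a spherical harmonic $Y_2(\theta)$ of degree two, then every potential contains a nonzero multiple of $|x|^2\ln|x|\,Y_2$.
\end{remark}

\subsection{Main theorems}
Define $c>0$ and $b,d,m,\Lambda,\nu_*$ by
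\begin{equation}\label{e:const}
\begin{gathered}
b=6\kappa-1,\quad c^2=(1-\mu)(2+\omega),\quad d=(1-\mu)(8+5\omega),\quad m=-6\bigl(1+\omega(1-\mu)\bigr),\\
\Lambda=\max\Bigl\{\frac{|d|}c,\sqrt{(b^2-4m)_+}\Bigr\},\qquad \nu_*=\frac{b-\Lambda}2 .
\end{gathered}
\end{equation}
The first two theorems show that the blowup is stable \textit{if and only if}
\begin{equation}\label{e:S}
m>0,\qquad b>0,\qquad b\ge|d|/c .
\end{equation}
For $\omega=-8/5$ this reads $\kappa>1/6$ and $\mu<3/8$. When \eqref{e:S} holds, we call the case $b>|d|/c$ \textit{strict} and the case $b=|d|/c$ \textit{critical}. In the strict case $\nu_*>0$.

\begin{theorem}\label{t:1}
Assume \ref{A1}--\ref{A3} and \eqref{e:S}. In the strict case let $k\ge3$ and $0<\nu<\nu_*$. In the critical case let $k\ge10$. There are $\ve_0,C>0$ such that if the initial value $u_0$ satisfies $\ve:=|u_0|_k\le\ve_0$, then
\begin{enumerate}[leftmargin=*]
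\item the system \eqref{e:EP}, \eqref{e:src} has a unique classical solution on $[1,t_m)\times(\R^3\setminus\{0\})$ with $|u|_k$ locally bounded in time;
\item $\|u(t)\|_k\le C\ve$, and the perturbation decays:
\[
\mathscr R(t)+\|u(t)\|_3\le C\ve\begin{cases}(t_m-t)^{\nu/3}&\text{in the strict case},\\ (1+|\ln(t_m-t)|)^{-(k-3)/2}&\text{in the critical case};\end{cases}
\]
\item $\varrho$ and $\partial_t\varrho$ blow up at the finite time $t_m$, and $(t_m-t)^2\varrho\to t_m^2$ uniformly in $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:2}
Assume \ref{A1}--\ref{A2} and suppose \eqref{e:S} fails. There is $\delta>0$ with the following property. For every $k\ge3$ there are smooth data, with $|u_0|_k$ arbitrarily small, whose solution breaks down or violates $\|u\|_3\le\delta$ before $t_m$. These data are spherical and log-periodic, except when $b=d=0<m$, in which case they are affine.
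\end{theorem}

We now turn to $\mathcal D=\mathcal S=0$, with arbitrary initial entropy. A classical spherically symmetric solution on $[1,t_m)$ is called \textit{$\delta$-close} if $\|u\|_3+\|s-s_r\|_3\le\delta$ at all times.

\begin{theorem}\label{t:3}
Let $\mathcal D=\mathcal S=0$ and $\mu\in(0,1)$. There is $\delta>0$ such that the following holds. Let $k\ge3$, let $(\sigma_0,s_0)$ be spherically symmetric, and put $\ve=\|\sigma_0\|_{k+1}+\|s_0-s_r\|_{k+1}$.
\begin{enumerate}[leftmargin=*]
\item At most one initial velocity completes $(\sigma_0,s_0)$ to the data of a $\delta$-close solution.
\item If $\mu<97/100$ and $\ve$ is small enough, such a velocity exists. The solution satisfies $\mathscr R+\|u\|_k+\|s-s_r\|_k\le C\ve$, and $|W|\le C\ve(t_m-t)^{\nu}$ for some $\nu>0$.
\item If $\mu\ge97/100$, there are smooth log-periodic $\sigma_0$ and $s_0-s_r$, with $\ve$ arbitrarily small, for which no such velocity exists.
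\end{enumerate}
\end{theorem}

\begin{remark}
By (1), the source-free analogue of \cite[Theorem 1.1]{Liu} is false for every $\mu$. Shifting the blowup time does not repair it. Indeed, suppose that $\rho$ and $e^{s}/|x|^2$ are initially constant and that the solution is $\delta$-close to \textit{some} reference solution. By (1) it is invariant under dilations, so its initial velocity is a constant multiple of $x$.
\end{remark}

The last theorem needs no smallness. Let $\mathcal M(t,x)$ be the mass inside the sphere of radius $|x|$. For a constant $\vartheta\ge0$, consider the condition
\begin{equation}\label{e:ent}
e^s\ge\vartheta\Bigl(\frac{9\mathcal M}{2\mu}\Bigr)^{2/3}.
\end{equation}
In spherical symmetry $\mathcal M$ is constant along particle paths. So \eqref{e:ent} propagates from $t=1$ whenever no particle loses entropy, as in classical flows and across admissible shocks. The solutions \eqref{e:ref} satisfy it with equality and $\vartheta=1$. We write $\av{\cdot}$ for the mean over one period of $\ln|x|$.

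\begin{theorem}\label{t:4}
Let $\mathcal D=0$ and $\mu\in(0,1)$. Let $(\rho,v,p)$, with $\rho\geq 0$ and $v=Hx$, be a spherically symmetric weak solution of the initial value problem for the mass and momentum balance laws on $[1,T)$, satisfying \eqref{e:ent}. Suppose that $\rho$, $H$ and $p/|x|^2$ are log-periodic, and bounded on $[1,T']$ for each $T'<T$. Put $\Theta=\mu+(1-\mu)\vartheta$ and suppose that at $t=1$
\[
\beta:=\Theta\av{1+\varrho}-1>0,\qquad \gamma:=\frac23-\frac{\av{\rho H}}{\av\rho}>0 .
\]
If $f$ and $t_m$ belong to these $\beta,\gamma$, then $T\le t_m$ and $\Theta\av{1+\varrho}(t)\ge1+f(t)$ for a.e.\ $t\in[1,T)$.
\end{theorem}

Equality holds for the reference solutions. We stress that Theorems \ref{t:3} and \ref{t:4} concern spherical solutions only. Also, Theorem \ref{t:4} is an a priori bound: we do not prove that weak solutions exist until the density becomes infinite.

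\subsection{Overviews and outlines}
The proof in \cite{Liu} compactifies time and requires a certain $5\times5$ matrix in a Fuchsian system to be positive. We send $t_m$ to infinity instead. In \S\ref{s:2} we find that $\sigma$ then satisfies, up to quadratic and exponentially small terms, the constant coefficient equation
\[
\sigma_{\tau\tau}+b\sigma_\tau=c^2(\sigma_{\zeta\zeta}+\Delta_{S^2}\sigma)+d\sigma_\zeta-m\sigma
\]
on $\R\times S^2$. This explains \eqref{e:S}. In \S\ref{s:3} we estimate the density first, then gravity, and finally the vorticity and the velocity. The tidal part of the force is unbounded on uniformly local spaces, but it costs only a factor $1+\tau$.

Without sources the damping is negative, and incoming sound waves grow. Outgoing waves still decay if they spread fast enough, which is the meaning of $\mu<97/100$. In \S\ref{s:4} we exploit this by solving a boundary value problem in time, and we prove Theorem \ref{t:4} by averaging. Appendix \ref{s:A} treats the reference solution and the local theory.

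\subsection{Related works}
The closest work is \cite{Liu}. From it we take the model, the logarithmic coordinate, the elimination of the entropy, and the use of a second order equation for the density. Later papers of Liu \cite{Liu24} and Liu and Shi \cite{LiuShi} dispense with a synchronizing source term, but for scalar model wave equations and on part of spacetime. The solutions \eqref{e:ref} also appear, in mass coordinates, in \cite{Sham}. Stability of other collapsing flows is known for the isothermal Larson--Penston solution \cite{GHJS} and for Euler implosions whose pressure vanishes at the centre \cite{CSV}.

Several of our tools are classical. The inequality $b\ge|d|/c$ is Whitham's subcharacteristic condition \cite{Whitham}, and uniformly local spaces come from Kato \cite{Kato}. The critical case uses time-weighted energies for systems with regularity loss, as in \cite{HK}. The passage from linear to nonlinear instability follows \cite{FSV}. Section \ref{s:lin} uses a multiplier in the manner of Friedrichs \cite{Fried}. Averaged Friedmann equations were studied by Buchert and Ehlers \cite{BE}, with a different average.

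\subsection{Notations}
From now on $\nabla$, $\dv$ and $\curl$ refer to $X$. We write $\sD=|X|\nabla$ and $\Delta_{\mathcal C}=\partial_\zeta^2+\Delta_{S^2}$. Then $|\sD\vp|^2=\sum|Z\vp|^2$, $|X|^2\Delta=\Delta_{\mathcal C}+\partial_\zeta$, and each $Z$ commutes with $\Delta_{\mathcal C}$ and $\partial_\zeta$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the fixed parameters, but not on time or $\ve$.

Standard inequalities on the shells $|\zeta-z|<1$ give three facts. First, $\|u\|_{C^1}\lesssim\|u\|_3$, and $\|\vp\|_{C^{k-1}}\lesssim\|\vp\|_k$ for functions of $\zeta$ alone. Second, interior elliptic regularity gives, for $U=|X|W$,
\begin{equation}\label{e:ell}
\|W\|_j\lesssim\|W\|_0+\|\dv U\|_{j-1}+\|\curl U\|_{j-1}.
\end{equation}
Third, let $j\ge3$ and $\|u\|_j\le1$. Let $\mathcal P$ be a smooth function of $(\theta,u)$ times at least two factors $Z^Ju$, each of order at most $j$ and of total order at most $j+1$. The Gagliardo--Nirenberg inequalities give
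\begin{equation}\label{e:moser}
\|\mathcal P\|_0\lesssim\|u\|_3\|u\|_j .
\end{equation}

\section{Formulations around the reference solutions}\label{s:2}

\subsection{The comoving system}
Define
\begin{equation}\label{e:tau}
\tau=\int_1^t\frac{dt'}{3a^{3/2}},\qquad h=\frac32a^{1/2}a',\qquad \ell=\frac{a^{3/2}f'}{2(1+f)},\qquad B=h+6\kappa\ell .
\end{equation}
By Lemma \ref{t:ode}, $\tau$ ranges over $[0,\infty)$, and
\begin{equation}\label{e:asy}
t_m-t\asymp e^{-3\tau},\qquad \ell\asymp1,\qquad h=-1+O(e^{-2\tau}),\qquad B=b+O(e^{-2\tau}).
\end{equation}
Put $U=|X|W$, $D=\partial_\tau+U\cdot\nabla$, $P=e^{s+4\sigma/3}$ and $\psi=9a(\phi-\phi_r)$.

\begin{lemma}\label{t:com}
In the coordinates $(\tau,X)$, the mass, momentum and Poisson equations are
\begin{equation}\label{e:com}
D\sigma+\dv U=0,\quad DU+BU+(1-\mu)(e^{-\sigma}\nabla P-2X)+\nabla\psi=0,\quad \Delta\psi=6\mu(e^\sigma-1),
\end{equation}
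where $B=h$ if $\mathcal D=0$. Moreover, $\mathscr R\lesssim\|u\|_3$ whenever $\|u\|_3\le1$.
\end{lemma}
\begin{proof}
We have $v=a'X+\frac13a^{-1/2}U$, and the material derivative is $(3a^{3/2})^{-1}D$. Multiply the momentum equation by $9a^2$ and use \eqref{e:mu}. The acceleration becomes $DU+hU-2X$, the pressure term $(1-\mu)e^{-\sigma}\nabla P$, the gravity term $2\mu X+\nabla\psi$, and the damping $-6\kappa\ell U$. The other two equations are immediate. The bound on $\mathscr R$ follows from $f\ge\beta$, the first equation in \eqref{e:com}, and
\[
1+\varrho=(1+f)e^\sigma,\qquad \frac{\partial_t\varrho}{f'}=e^\sigma\Bigl(1+\frac{\sigma_\tau-2h\sigma_\zeta}{6\ell}\Bigr),\qquad \frac{1+f}{f'}\frac{v-v_r}{|x|}=\frac W{6\ell}.\qedhere
\]
\end{proof}

\subsection{A second order equation for the density}
Assume \eqref{e:src} until the end of \S\ref{s:3}. The entropy equation says that $D\bigl(s-2\zeta-(\frac23+\omega)\sigma\bigr)=0$, and the bracket vanishes initially. Hence $P=|X|^2e^{(2+\omega)\sigma}$, as in \cite[Lemma 2.1]{Liu}. With $E=e^{(1+\omega)\sigma}$, the system is equivalent to
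\begin{equation}\label{e:sys}
\begin{aligned}
&D\sigma+\sD\cdot W+\theta\cdot W=0,\\
&DW+(B+\theta\cdot W)W+c^2E\,\sD\sigma+2(1-\mu)(E-1)\theta+\cG[e^\sigma-1]=0,
\end{aligned}
\end{equation}
where $D=\partial_\tau+W\cdot\sD$ and, by \ref{A1},
\[
\cG[q](X)=\frac{3\mu}{2\pi|X|}\lim_{L\to\infty}\int_{|Y|<L}\Bigl(\frac{X-Y}{|X-Y|^3}+\frac Y{|Y|^3}\Bigr)q(Y)\,dY .
\]
Let $g(\sigma)=6\bigl((1-\mu)e^{(1+\omega)\sigma}+\mu e^\sigma-1\bigr)$. It is strictly convex, with $g(0)=0$ and $g'(0)=-m$.

\begin{lemma}
Solutions of \eqref{e:sys} satisfy, with $\Omega=\curl U$,
\begin{gather}
D^2\sigma+BD\sigma-E(c^2\Delta_{\mathcal C}\sigma+d\sigma_\zeta)-g(\sigma)=\partial_iU^j\partial_jU^i+(1+\omega)c^2E|\sD\sigma|^2,\label{e:wave}\\
D\Omega+B\Omega=\Omega\cdot\nabla U-\Omega\dv U-2(1-\mu)E\,\theta\times\sD\sigma .\label{e:vort}
\end{gather}
\end{lemma}
\begin{proof}
The pressure term in \eqref{e:com} is $F=c^2E|X|^2\nabla\sigma+2(1-\mu)(E-1)X$. Since $3c^2+2(1-\mu)(1+\omega)=d$,
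\[
\dv F=E\bigl(c^2\Delta_{\mathcal C}\sigma+d\sigma_\zeta+(1+\omega)c^2|\sD\sigma|^2\bigr)+6(1-\mu)(E-1).
\]
Also $\curl F=2(1-\mu)E\,X\times\nabla\sigma$. Take the divergence and the curl of the momentum equation, and use $\dv(DU)=-D^2\sigma+\partial_iU^j\partial_jU^i$.
\end{proof}

\subsection{The gravity term}
Let $Q[q](\zeta)=\int_{S^2}(I-3\theta\otimes\theta)\,q\,d\theta$ be the quadrupole of $q$ on a sphere.

\begin{lemma}\label{t:grav}
We have $\|\cG[q]\|_0\lesssim\|q\|_0+\|Q[q]\|_{L^1(\R)}$. In Class I, $Q[q]=0$. In both classes, $(q,0)\mapsto(0,\cG[q])$ is bounded on $\cX^j$ for every $j\ge0$.
\end{lemma}
\begin{proof}
For $|Y|>e|X|$, the bracket in the definition of $\cG$ equals
\[
|Y|^{-3}\bigl(I-3|Y|^{-2}Y\otimes Y\bigr)X+O(|X|^2|Y|^{-4}).
\]
Therefore, with $\zeta'=\ln|Y|$,
\begin{equation}\label{e:split}
\cG[q]=\frac{3\mu}{2\pi}\Bigl(\int_{\zeta+1}^\infty Q[q]\,d\zeta'\Bigr)\theta+\int\mathcal K(X,Y)q(Y)\,dV(Y),
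\end{equation}
where $|\mathcal K|\lesssim e^{-|\zeta-\zeta'|}$ for $|\zeta-\zeta'|>1$, and $|\mathcal K|\lesssim|X|^2|X-Y|^{-2}$ otherwise. Apply Schur's test to each pair of unit shells and sum. This shows that $\mathcal K$ is bounded for $\|\cdot\|_0$ and, since $\alpha<1$, for $\|\cosh(\alpha\zeta)\cdot\|_0$. The first claim follows.

In Class I, $Q[q]$ is symmetric and trace-free and commutes with $G$, so it vanishes. Clearly $\cG[q]$ is equivariant.

In Class II write $q=\bar q+\tilde q$ with $\bar q=\chi_-q_-+\chi_+q_+$. For radial functions,
\begin{equation}\label{e:radG}
\cG[\bar q]=6\mu\,\theta\int_{-\infty}^\zeta e^{3(\zeta'-\zeta)}\bar q\,d\zeta' ,
\end{equation}
which is $2\mu q_\pm\theta+O(e^{-3|\zeta|})$ as $\zeta\to\pm\infty$. For $\tilde q$, the first term of \eqref{e:split} converges at the rate $e^{-\alpha|\zeta|}$ to $0$ at $+\infty$ and to an affine field at $-\infty$. This proves boundedness on $\cX^0$.

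Finally, $|X|\cG[q]$ has divergence $6\mu q$ and no curl. So for $j\ge1$ it suffices to apply the interior estimate behind \eqref{e:ell} on each shell, after subtracting the affine limits in Class II.
\end{proof}

\section{Energy estimates and proofs of Theorems \ref{t:1} and \ref{t:2}}\label{s:3}

In \S\ref{s:dens}--\S\ref{s:pf1}, $u$ is the local solution given by Proposition \ref{t:loc}, on an interval where $\|u\|_k\le1$. Computations at top order are justified by Friedrichs mollifiers.

\subsection{Estimates of the density}\label{s:dens}
Put $\varpi=D\sigma+\frac b2\sigma=\frac b2\sigma-\dv U$, $\sigma_I=Z^I\sigma$ and $\varpi_I=Z^I\varpi$. Given $M>0$, $V\in\R$ and a small $r>0$, set
\[
M'=M+\frac{b^2}4-m,\qquad w=\sech\bigl(r(\zeta+V\tau-z)\bigr),\qquad e_I=\frac12\bigl(\varpi_I^2+c^2|\sD\sigma_I|^2+M\sigma_I^2\bigr).
\]
Note that $|w_\zeta|\le rw$. For $1\le j\le k$ define
\[
\cE_j=\sum_{|I|\le j-1}\int w\Bigl(e_I+\frac{c^2}2(E-1)|\sD\sigma_I|^2\Bigr)dV,\qquad S_j=\|\sigma\|_j+\|\dv U\|_{j-1}.
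\]
Then $\sup_z\cE_j\asymp S_j^2$. Write $\mathrm{Err}_j=e^{-2\tau}\cE_j+\|u\|_3\|u\|^2_{\max(j,3)}$.

\begin{lemma}\label{t:id}
Uniformly in $z$,
\[
\frac{d\cE_j}{d\tau}=\sum_{|I|\le j-1}\int\Bigl\{w\bigl[-be_I+\varpi_I(d\,\partial_\zeta\sigma_I+M'\sigma_I)\bigr]+w_\zeta\bigl[Ve_I-c^2\varpi_I\partial_\zeta\sigma_I\bigr]\Bigr\}dV+O(\mathrm{Err}_j).
\]
\end{lemma}
\begin{proof}
Applying $Z^I$ to the definition of $\varpi$ and to \eqref{e:wave} gives
\begin{align*}
D\sigma_I+\tfrac b2\sigma_I&=\varpi_I+R_I,\\
D\varpi_I+\tfrac b2\varpi_I&=c^2E\Delta_{\mathcal C}\sigma_I+d\,\partial_\zeta\sigma_I+\bigl(\tfrac{b^2}4-m\bigr)\sigma_I-(B-b)\bigl(\varpi_I-\tfrac b2\sigma_I\bigr)+R_I' .
\end{align*}
Here $R_I=[W\cdot\sD,Z^I]\sigma$. The term $R_I'$ is the sum of $[W\cdot\sD,Z^I]\varpi$, of $c^2[Z^I,E]\Delta_{\mathcal C}\sigma$, and of $Z^I$ applied to terms at least quadratic in $(u,\sD u)$. By \eqref{e:moser},
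\[
\|R_I\|_1+\|R'_I\|_0\lesssim\|u\|_3\|u\|_{\max(j,3)} .
\]
Multiply the second equation by $w\varpi_I$, the first by $wM\sigma_I$, and $Z$ of the first by $wc^2E\,Z\sigma_I$. Sum and integrate by parts. The terms containing $W$, $E-1$ or their first derivatives are $O(\|u\|_{C^1}\cE_j)$, and $B-b=O(e^{-2\tau})$. The remaining terms are those displayed.
\end{proof}

\begin{lemma}\label{t:dec}
\textup{(1)} For any $\nu_1<\nu_*$ one can choose $M,V,r$ so that
\[
\frac{d\cE_j}{d\tau}+2\nu_1\cE_j\lesssim\mathrm{Err}_j .
\]
\textup{(2)} In the critical case one can choose $M,V,r$ and $c_1>0$ so that, with $\cE_0=0$,
\[
\frac{d\cE_j}{d\tau}+c_1\cE_{j-1}\lesssim\mathrm{Err}_j .
\]
\end{lemma}
\begin{proof}
(1) Take $V=0$ and $M=|b^2/4-m|$, or $M=r$ if this number vanishes. Then $0\le M'\le2M$ and $M'^2\le(\Lambda^2+r)M$. Integrating the cross term by parts, we find
\[
\int w(d\,\partial_\zeta\sigma_I+M'\sigma_I)^2\le(\Lambda^2+Cr)\int w\bigl(c^2(\partial_\zeta\sigma_I)^2+M\sigma_I^2\bigr)
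\]
with $C$ independent of $r$. So each integral in Lemma \ref{t:id} is at most $\bigl(-b+\sqrt{\Lambda^2+Cr}+cr\bigr)\int we_I$. Take $r$ small.

(2) Take $V=d/b=\pm c$ and $M=b^2/4+m$, so that $M'=b^2/2$. Let $Y_I=\varpi_I-V\partial_\zeta\sigma_I$ and
\[
e_I'=e_I-V\varpi_I\partial_\zeta\sigma_I=\tfrac12\bigl(Y_I^2+c^2|\nabla_{S^2}\sigma_I|^2+M\sigma_I^2\bigr).
\]
Each integral in Lemma \ref{t:id} then equals
\[
\int\Bigl\{w\Bigl[-be'_I+\frac{b^2}2Y_I\sigma_I\Bigr]+Vw_\zeta\Bigl[e'_I-\frac{b^2}4\sigma_I^2\Bigr]\Bigr\}dV .
\]
We have $|Y_I\sigma_I|\le e_I'/\sqrt M$, and $0<b<2\sqrt M$ because $m>0$. For small $r$ the integral is therefore at most a negative multiple of $\int we'_I$. Finally, $\sum_{|I|\le j-1}e_I'$ controls $\sigma_I^2$ for $|I|\le j-1$. Hence it also controls $\varpi_I^2=(Y_I+V\partial_\zeta\sigma_I)^2$ for $|I|\le j-2$.
\end{proof}

\subsection{Estimates of the velocity}
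\begin{lemma}\label{t:vel}
Let $0<b_1<b$, $3\le j\le k$ and $\ve=|u_0|_k$. Then
\[
\|W(\tau)\|_j\lesssim S_j(\tau)+\ve e^{-b_1\tau}+\int_0^\tau e^{-b_1(\tau-\tau')}\bigl(S_j+(1+\tau')S_1+\|u\|_3\|u\|_j\bigr)d\tau' .
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{e:tidal}
\|\cG[e^\sigma-1]\|_0\lesssim(1+\tau)S_1+\ve e^{-b\tau}.
\end{equation}
In Class I this is contained in Lemma \ref{t:grav}. In Class II, Proposition \ref{t:loc} gives
\[
\int_z^{z+1}|Q[e^\sigma-1]|\,d\zeta\lesssim\min\bigl\{S_1,\ \ve e^{C\tau-\alpha|z|}\bigr\}.
\]
Use the first bound for $|z|\le(C+b)\tau/\alpha$ and the second elsewhere. Then Lemma \ref{t:grav} gives \eqref{e:tidal}.

Next, suppose $D\vp+B\vp=F$. Multiplication by $w\vp$, with $V=0$ and $r=1$, and \eqref{e:asy} give
\[
\|\vp(\tau)\|_0\lesssim e^{-b\tau}\|\vp(0)\|_0+\int_0^\tau e^{-b(\tau-\tau')}\bigl(\|F\|_0+\|u\|_3\|\vp\|_0\bigr)d\tau' .
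\]
For $\vp=W$, \eqref{e:sys} gives $\|F\|_0\lesssim S_1+\|\cG[e^\sigma-1]\|_0+\|u\|_3^2$. For $\vp=Z^I\Omega$ with $|I|\le j-1$, \eqref{e:vort} and \eqref{e:moser} give $\|F\|_0\lesssim S_j+\|u\|_3\|u\|_j$. Now apply \eqref{e:ell}.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}\label{s:pf1}
\underline{The strict case.} Choose $\nu<\nu_1<\min\{\nu_*,\frac32\nu\}$ and $b_1\in(\nu_1,b)$. Suppose that $\|u\|_k\le\ve^{3/4}e^{-\nu\tau}$ on an initial interval. Lemma \ref{t:dec}(1) and Gronwall's inequality give $\cE_k\lesssim(\ve^2+\ve^{9/4})e^{-2\nu_1\tau}$. Thus $S_k\lesssim\ve e^{-\nu_1\tau}$, and Lemma \ref{t:vel} gives
\[
\|u\|_k\lesssim\ve(1+\tau)e^{-\nu_1\tau}\lesssim\ve e^{-\nu\tau}.
\]

\underline{The critical case.} Suppose that $\|u\|_j\le\ve^{3/4}(1+\tau)^{-(k-j)/2}$ for $3\le j\le k$. Put
\[
\mathcal F=\sum_{j=1}^k\Bigl(\frac{c_1(1+\tau)}k\Bigr)^{k-j}\cE_j .
\]
By Lemma \ref{t:dec}(2), the derivative of the weight of $\cE_j$ is absorbed by the dissipation of $\cE_{j+1}$. The weighted cubic errors are $O(\ve^{9/4}(1+\tau)^{-(k-3)/2})$ for $j\ge3$. For $j=1,2$ they are $O(\ve^{9/4}(1+\tau)^{k-1-3(k-3)/2})$. Since $k\ge10$,
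\[
\mathcal F'\lesssim e^{-2\tau}\mathcal F+\ve^{9/4}(1+\tau)^{-3/2}.
\]
Hence $S_j\lesssim\ve(1+\tau)^{-(k-j)/2}$ for $1\le j\le k$. In particular $(1+\tau)S_1\lesssim\ve(1+\tau)^{-(k-3)/2}$. Lemma \ref{t:vel} now gives $\|u\|_j\lesssim\ve(1+\tau)^{-(k-j)/2}$ for $3\le j\le k$.

In both cases $\ve^{3/4}$ has been improved to $C\ve$. For small $\ve$, Proposition \ref{t:loc} and a continuity argument show that the solution exists, with these bounds, for all $\tau\ge0$. The theorem follows from \eqref{e:asy} and Lemmas \ref{t:com} and \ref{t:ode}. \qed

\subsection{Proof of Theorem \ref{t:2}}
For affine $u=(\sigma(\tau),A(\tau)\theta)$, the system \eqref{e:sys} reduces to
\begin{equation}\label{e:aff}
\dot\sigma=-\operatorname{tr}A,\qquad \dot A+A^2+BA+\tfrac13g(\sigma)I=0 .
\end{equation}
If \eqref{e:S} fails, one of the following three cases occurs.

\underline{Case 1: $m\le0$.} Take $\sigma(0)=\ve>0$ and $A(0)=0$. Then $A=-\frac13\dot\sigma I$ and $\ddot\sigma+B\dot\sigma=\frac13\dot\sigma^2+g(\sigma)$. By strict convexity, $g$ is positive and increasing on $(0,\infty)$. So $\dot\sigma>0$ for $\tau>0$, and $\ddot\sigma+(\sup|B|)\dot\sigma\ge g(\ve)>0$. Thus $\sigma$ cannot stay bounded on $[0,\infty)$.

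\underline{Case 2: $m>0$ and $b=d=0$.} Take $A=-\frac13\dot\sigma I+y\operatorname{diag}(-2,1,1)$ with $y(0)=\ve>0$ and $\sigma(0)=\dot\sigma(0)=0$. Then \eqref{e:aff} gives $\dot y=(y+\frac23\dot\sigma-B)y$, so $y>0$. With $J=\exp(\frac23\sigma-\int_0^\tau B)$, this reads $\frac{d}{d\tau}(J/y)=-J$. Here $B$ is integrable. If the solution were global with $\sigma$ bounded, then $\inf J>0$ and $J/y$ would become negative, which is impossible.

\underline{Case 3: $m>0$ and $b<|d|/c$.} Now $\nu_*<0$. Spherical symmetry and log-periodicity are preserved by uniqueness, so we work in $L^2=L^2(\R/\mathbb Z)$. By \eqref{e:radG}, solutions of the linearization of \eqref{e:sys} have the form $\sigma=-(\partial_\zeta+3)\eta$, $W=\eta_\tau\theta$, where
\[
\eta_{\tau\tau}+B\eta_\tau=c^2\eta_{\zeta\zeta}+d\eta_\zeta-m\eta .
\]
Since $\|u\|_{L^2}\asymp\|\eta\|_{H^1}+\|\eta_\tau\|_{L^2}$, the proof of Lemma \ref{t:dec}(1), applied to $\eta$, bounds the linear propagator on $L^2$ by $Ce^{\lambda_1(\tau-\tau')}$ for any $\lambda_1>|\nu_*|$.

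The limiting characteristic roots of the mode $e^{i\xi\zeta}$, $\xi\in2\pi\mathbb Z$, are
\[
-\frac b2\pm\sqrt{\frac{b^2}4-m-c^2\xi^2+id\xi}.
\]
The larger real part tends to $\frac12(|d|/c-b)$ as $\xi\to\infty$, and equals $\frac12(\sqrt{(b^2-4m)_+}-b)$ at $\xi=0$. So some mode has distinct roots, one with real part $\lambda_0>\frac23|\nu_*|$. Fix $\lambda_1\in(|\nu_*|,\frac32\lambda_0)$. Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CL} says that an integrable perturbation of a constant linear system with distinct eigenvalues has a solution asymptotic to each eigenmode. It yields a real smooth linear solution $u^L$ with $\|u^L\|_{L^2}\asymp e^{\lambda_0\tau}$.

Take $u_0=\ve u^L(0)$ and suppose that $\|u\|_3\le\delta\le1$ for all $\tau\geq0$. The nonlinear terms of \eqref{e:sys} are bounded in $L^2$ by $C\|u\|_{L^2}\|u\|_{C^1}\lesssim\|u\|_{L^2}^{3/2}$, by interpolation. As long as $\|u\|_{L^2}\le2\ve\|u^L\|_{L^2}$, Duhamel's formula gives
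\[
\|u-\ve u^L\|_{L^2}\lesssim\int_0^\tau e^{\lambda_1(\tau-\tau')}(\ve e^{\lambda_0\tau'})^{3/2}d\tau'\lesssim(\ve e^{\lambda_0\tau})^{3/2}.
\]
Hence there is $\delta_1>0$, independent of $\ve$ and $\delta$, such that $\|u-\ve u^L\|_{L^2}\le\frac\ve2\|u^L\|_{L^2}$ until $\ve e^{\lambda_0\tau}=\delta_1$. At that time $\|u\|_{L^2}\gtrsim\delta_1$. This is a contradiction for small $\delta$. \qed

\section{The source-free system and proofs of Theorems \ref{t:3} and \ref{t:4}}\label{s:4}

\subsection{Lagrangian formulation}
Let $\mathcal D=\mathcal S=0$ and assume spherical symmetry. Label a particle by its enclosed mass, through
\begin{equation}\label{e:label}
e^{3z}=3\int_{-\infty}^\zeta e^{\sigma+3\zeta'}d\zeta' ,
\end{equation}
and write its position as $\zeta=z+\eta(\tau,z)$. The entropy is transported, so $s=2z+\sk(z)$ for a fixed function $\sk$. Then
\begin{equation}\label{e:EL}
\sigma=-3\eta-\ln(1+\eta_z),\qquad W=\eta_\tau\theta,\qquad s-s_r=\sk-2\eta .
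\end{equation}
Moreover $P=e^{2z+\sk-4\eta}(1+\eta_z)^{-4/3}$, $e^{-\sigma}\nabla P=e^{\eta-2z}P_zX$ and $\nabla\psi=2\mu(e^{-3\eta}-1)X$. Thus \eqref{e:com} is equivalent to
\begin{equation}\label{e:lag}
\eta_{\tau\tau}+\eta_\tau^2+h\eta_\tau+\frac{(1-\mu)e^{\sk-3\eta}}{(1+\eta_z)^{4/3}}\Bigl[2+\sk'-4\eta_z-\frac{4\eta_{zz}}{3(1+\eta_z)}\Bigr]+2\mu e^{-3\eta}=2 .
\end{equation}
With $c_0^2=\frac43(1-\mu)$, we rewrite this as
\begin{equation}\label{e:lag2}
L\eta:=\eta_{\tau\tau}+h\eta_\tau-c_0^2(\eta_{zz}+5\eta_z)-6\eta=\sa\,\eta_{zz}+\mathsf f .
\end{equation}
Here $\sa=c_0^2\bigl(e^{\sk-3\eta}(1+\eta_z)^{-7/3}-1\bigr)$, and $\mathsf f$ is a smooth function of $(\sk,\sk',\eta,\eta_z,\eta_\tau)$ that equals $-(1-\mu)(2\sk+\sk')$ up to quadratic terms. Note that
\[
\mu<97/100\iff5c_0>1 .
\]

The initial density and entropy determine $\eta_0=\eta|_{\tau=0}$ and $\sk$, and conversely. The change of variable $z\mapsto\zeta$ is close to the identity, so \eqref{e:label} and \eqref{e:EL} give the following bounds for small perturbations:
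\begin{itemize}[leftmargin=*]
\item $\|\eta_0\|_{k+2}+\|\sk\|_{k+1}\lesssim\ve$;
\item $\|u\|_k+\|s-s_r\|_k\asymp\|\eta\|_{k+1}+\|\eta_\tau\|_k+\|\sk\|_k$ for $k\ge3$.
\end{itemize}
We write $[\eta]_j=\|\eta\|_{j+1}+\|\eta_\tau\|_j$.

\subsection{A boundary value problem in time}\label{s:lin}
Consider $L_*=L-\sa\partial_z^2-\sa_1\partial_z-\sa_2\partial_\tau-\sa_3$ with given coefficients. For $\lambda\in\{0,-1\}$ put $J_\lambda=\exp\bigl(\frac12\int_0^\tau(\lambda-h)\bigr)$. Then $J_0\asymp e^{\tau/2}$ and $J_{-1}\asymp1$. The next estimate does not involve $\eta_\tau|_{\tau=0}$.

\begin{lemma}\label{t:apri}
Let $\lambda\in\{0,-1\}$ and $|\lambda|<5c_0$. There are $r,\delta_0>0$ such that the following holds. Suppose that $\sa$, its first derivatives and the $\sa_i$ are bounded by $\delta_0$. If $\eta|_{\tau=0}=0$ and $\sup_\tau[\eta]_0<\infty$, then $\vp=\eta/J_\lambda$ and $F=J_\lambda^{-1}L_*\eta$ satisfy
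\[
[\vp]_0^2(\tau_0)\lesssim\int_0^\infty e^{-r|\tau-\tau_0|}\|F(\tau)\|_0^2\,d\tau\qquad\text{for all }\tau_0\ge0 .
\]
\end{lemma}
\begin{proof}
Using $h_\tau=h^2-1$, we compute
\[
J_\lambda^{-1}L(J_\lambda\vp)=\vp_{\tau\tau}+\lambda\vp_\tau-c_0^2(\vp_{zz}+5\vp_z)-\mathsf V\vp,\qquad \mathsf V=\frac{22+3h^2-\lambda^2}4>5 .
\]
Let $w=\sech(r(\tau-\tau_0))\sech(r(z-z_0))$ and $\Phi=(\vp,\vp_\tau,\vp_z)$. Multiply the equation for $\vp$ by $-w(\vp_z+\frac52\vp)$ and integrate over $\tau>0$, $z\in\R$. This is justified by mollifying in $z$, as $\sa$ is Lipschitz. There are no boundary terms, because $\vp=\vp_z=0$ at $\tau=0$ and $w$ decays. We obtain
\begin{equation}\label{e:mult}
\iint w\Bigl[\frac52\vp_\tau^2-\lambda\vp_\tau\vp_z+\frac52c_0^2\vp_z^2+\frac52\mathsf V\vp^2\Bigr]\le C(r+\delta_0)\iint w|\Phi|^2+C\iint w|F||\Phi| .
\end{equation}
The form on the left is positive definite precisely when $|\lambda|<5c_0$. For small $r$ and $\delta_0$ it follows that $\iint w|\Phi|^2\lesssim\iint wF^2$.

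The ordinary energy $\mathsf E(\tau)=\int w\bigl(\vp_\tau^2+(c_0^2+\sa)\vp_z^2+\vp^2\bigr)dz$ tends to zero as $\tau\to\infty$, and $|\mathsf E'|\lesssim\int w(|\Phi|^2+F^2)dz$. So $\mathsf E(\tau_0)\lesssim\iint wF^2$. Take the supremum over $z_0$.
\end{proof}

\begin{lemma}\label{t:exist}
Let $5c_0>1$ and $k\ge3$, and let $\sup_\tau(\|\sa\|_k+\|\sa_\tau\|_{L^\infty})$ be small. If $\sup_\tau\|F\|_k<\infty$, then the problem $L\eta-\sa\eta_{zz}=F$, $\eta|_{\tau=0}=0$, has a solution with $\sup_\tau[\eta]_k\lesssim\sup_\tau\|F\|_k$.
\end{lemma}
\begin{proof}
Take $\lambda=-1$ and write the equation for $\vp=\eta/J_{-1}$ as $\tilde L\vp=\tilde F$. Suppose first that $F$ has bounded support. Let $\mathcal H_N$ be the subspace of $H^1_0((0,\infty)\times\R)$ with $z$-frequencies in $[-N,N]$. The form
\[
\mathfrak b(\vp,\chi)=-\bigl(\tilde L\vp,\ \chi_z+\tfrac52\chi\bigr)_{H^{-1},H_0^1}
\]
is bounded on $\mathcal H_N$. By the computation \eqref{e:mult} with $w=1$, it is coercive uniformly in $N$. The Lax--Milgram theorem gives $\vp_N\in\mathcal H_N$ with $\mathfrak b(\vp_N,\chi)=-\iint\tilde F(\chi_z+\frac52\chi)$ for all $\chi\in\mathcal H_N$.

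Test with $\chi=(-1)^j\partial_z^{2j}\vp_N$ for $j\le k$, and use
\begin{equation}\label{e:comm}
\|[\partial_z^j,\sa]\vp_{zz}\|_{L^2(\R)}\lesssim\|\sa\|_k\|\vp\|_{H^{k+1}(\R)} .
\end{equation}
The commutators are absorbed, so the $\partial_z^j\vp_N$ are bounded in $H^1_0$ uniformly in $N$. Since $\partial_z+\frac52$ is invertible on each $\mathcal H_N$, a weak limit $\vp$ solves $\tilde L\vp=\tilde F$.

For $j\le k$, $\partial_z^j\vp$ lies in $H_0^1$ and solves a wave equation whose source is in $L^2$ of the half-plane. Its energy is therefore bounded in time, and Lemma \ref{t:apri} applies to it. The uniformly local version of \eqref{e:comm} lets us absorb the commutators again, which gives the estimate. For general $F$, cut off $F$ and pass to a weak limit.
\end{proof}

\subsection{Proof of Theorem \ref{t:3}}
\underline{Step 1 (uniqueness).} Take two $\delta$-close solutions with the same $\eta_0$ and $\sk$. By \eqref{e:lag2}, their difference vanishes at $\tau=0$ and is annihilated by an operator $L_*$ in which $\sa$, its first derivatives and the $\sa_i$ are $O(\delta)$. Lemma \ref{t:apri} with $\lambda=0$ applies for every $\mu$ and shows that the difference is zero. This proves (1).

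\underline{Step 2 (existence).} Let $5c_0>1$. Let $\mathcal B$ be the set of $\bar\eta$ with $\bar\eta|_{\tau=0}=\eta_0$ and $\sup_\tau[\bar\eta]_k\le C_1\ve$. It is complete for the norm $\sup_\tau[\cdot]_0$. For $\bar\eta\in\mathcal B$, solve
\[
L\eta-\sa[\bar\eta]\eta_{zz}=\mathsf f[\bar\eta],\qquad \eta|_{\tau=0}=\eta_0,
\]
by applying Lemma \ref{t:exist} to $\eta-\eta_0$. This gives $\sup_\tau[\eta]_k\le C\ve+C(C_1\ve)^2$. So $\eta\in\mathcal B$ if $C_1$ is large and $\ve$ is small. For two inputs $\bar\eta^1,\bar\eta^2$,
\[
(L-\sa[\bar\eta^1]\partial_z^2)(\eta^1-\eta^2)=(\sa[\bar\eta^1]-\sa[\bar\eta^2])\eta^2_{zz}+\mathsf f[\bar\eta^1]-\mathsf f[\bar\eta^2].
\]
The right side is $O(\ve[\bar\eta^1-\bar\eta^2]_0)$ in $\|\cdot\|_0$. By Lemma \ref{t:apri} with $\lambda=-1$, the map $\bar\eta\mapsto\eta$ is a contraction. Its fixed point solves \eqref{e:lag}, and Lemma \ref{t:com} gives the bound on $\mathscr R$.

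Differentiating \eqref{e:lag2} in $\tau$ gives $L_*\eta_\tau=(1-h^2)\eta_\tau$, with perturbing coefficients of size $O(\ve)$. Let $\chi(\tau)$ be smooth, with $\chi(0)=0$ and $\chi=1$ for $\tau\ge1$. Then $\|L_*(\chi\eta_\tau)\|_0\lesssim\ve e^{-2\tau}$, and Lemma \ref{t:apri} yields $\|\eta_\tau\|_1\lesssim\ve e^{-r\tau/2}$. This proves (2).

\underline{Step 3 (nonexistence).} Let $\mu\ge97/100$ and take for $\sk$ a small negative constant. Define $\eta_*$ by $e^{3\eta_*}=\mu+(1-\mu)e^{\sk}$, and take $\eta_0=\eta_*+\ve_1\cos(2\pi Nz)$. The integer $N$ will be large depending on $\sk$, and $\ve_1>0$ is then arbitrarily small. Suppose a $\delta$-close solution exists. By Step 1 it is $1/N$-periodic in $z$.

The function $\eta-\eta_*$ solves \eqref{e:lag} with $\sk$ replaced by $0$ and $\mu$ replaced by $\mu e^{-3\eta_*}>97/100$. After renaming, we may thus assume that $\sk=0$, $5c_0<1$ and $\sup_\tau[\eta]_3\lesssim\delta$.

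The functions $\eta_z$, $\eta_{zz}$ and $\eta_{z\tau}$ have mean zero, period $1/N$ and bounded $z$-derivatives. So they are $O(1/N)$, and \eqref{e:lag2} gives
\[
\eta_{\tau\tau}-\eta_\tau-6\eta=O\bigl(\delta(|\eta|+|\eta_\tau|)+N^{-1}+e^{-2\tau}\bigr).
\]
The characteristic roots are $3$ and $-2$. Integrate the equation for $\eta_\tau+2\eta$ back from infinity and the one for $\eta_\tau-3\eta$ forward. The finite number $y=\limsup_{\tau\to\infty}\sup_z(|\eta|+|\eta_\tau|)$ then satisfies $y\le C\delta y+C/N$. Thus $y\lesssim1/N$ if $\delta$ is small.

Consequently $\vp=\eta_z$ solves an equation $L_*\vp=0$ in which $\sa$, its first derivatives and the $\sa_i$ are $O(\delta)$ at all times, and $O(1/N)$ for large $\tau$. Put
\[
Y=\vp_\tau-\tfrac12\vp,\qquad \mathsf E=\frac12\int_0^1\bigl(Y^2+(c_0^2+\sa)\vp_z^2\bigr)dz .
\]
By Poincar\'e's inequality, $\|\vp\|_{L^2}\le\|\vp_z\|_{L^2}/(2\pi N)$. Hence $\mathsf E'\ge-C\mathsf E$, and $\mathsf E$ never vanishes. For large $\tau$,
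\[
\mathsf E'=\mathsf E+5c_0^2\int_0^1Y\vp_z\,dz+\frac{25}4\int_0^1Y\vp\,dz+O(\mathsf E/N)\ge\Bigl(1-5c_0-\frac CN\Bigr)\mathsf E .
\]
For large $N$ this forces $\mathsf E\to\infty$, which contradicts $\delta$-closeness. This proves (3). \qed

\subsection{Proof of Theorem \ref{t:4}}
In this proof $\zeta=\ln|x|$. Put
\[
n=\frac{6\pi\rho}\mu=\frac{1+\varrho}{t^2},\qquad \bar n=\frac{9\mathcal M}{2\mu|x|^3},\qquad \Pi=\frac{6\pi p}{\mu|x|^2}.
\]
Then $\bar n$ is log-periodic and $n=\bar n+\frac13\partial_\zeta\bar n$. The balance laws read
\[
\partial_tn+(\partial_\zeta+3)(nH)=0,\qquad \partial_t(nH)+(\partial_\zeta+4)(nH^2)+(\partial_\zeta+2)\Pi+\frac{2\mu}9n\bar n=0
\]
in distributions. Test them with a function of $t$ times a bump function of $\zeta$ whose integer translates sum to $1$. It follows that $J=\av n$ belongs to $W^{2,\infty}_{\rm loc}([1,T))$, with
\[
J'=-3\av{nH},\qquad J''=12\av{nH^2}+6\av\Pi+\frac{2\mu}3\av{n\bar n}.
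\]
Also $J>0$, since $|J'|\le3J\sup|H|$.

We bound the three terms. The Cauchy--Schwarz inequality gives $\av{nH^2}\ge J'^2/(9J)$. Next, $\av{n\bar n}=\av{\bar n^2}\ge\av{\bar n}^2=J^2$. Finally, \eqref{e:mu}, \eqref{e:ent} and Young's inequality give
\[
\Pi\ge\frac{(1-\mu)\vartheta}9\,\bar n^{2/3}n^{4/3}\ge\frac{(1-\mu)\vartheta}9\Bigl(\frac43n\bar n-\frac13\bar n^2\Bigr),
\]
so $\av\Pi\ge\frac19(1-\mu)\vartheta J^2$. Altogether,
\[
J''\ge\frac{4J'^2}{3J}+\frac23\Theta J^2 .
\]
Equivalently, $A=(\Theta J)^{-1/3}$ satisfies $A''\le-2/(9A^2)$. By the choice of $\beta$ and $\gamma$, $A$ and $a$ have the same value and derivative at $t=1$. Since $-2/(9A^2)$ is increasing in $A$,
\[
(A-a)(t)\le C\int_1^t(t-t')(A-a)_+(t')\,dt'
\]
on compact subintervals of $[1,\min\{T,t_m\})$. Gronwall's inequality gives $A\le a$, that is, $\Theta\av{1+\varrho}\ge1+f$. As $J$ is locally bounded on $[1,T)$, we must have $T\le t_m$. \qed

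\appendix
\section{Tools of analysis}\label{s:A}

\subsection{The reference solutions}
\begin{lemma}\label{t:ode}
Let $h_0=(1-\frac32\gamma)(1+\beta)^{-1/2}$, so that $h_0<1$. With the notation \eqref{e:tau}, we have $h_\tau=h^2-1$ and
\[
a=\frac{(1+\beta)^{-1/3}}{(\cosh\tau-h_0\sinh\tau)^2},\qquad t_m=1+\frac3{\sqrt{1+\beta}}\int_0^\infty\frac{d\tau}{(\cosh\tau-h_0\sinh\tau)^3}<\infty .
\]
Moreover \eqref{e:asy} holds, and $(t_m-t)^2f\to t_m^2$ and $f'\to\infty$ as $t\to t_m$.
\end{lemma}
\begin{proof}
The equation for $a$ gives $a_\tau=2ha$ and $h_\tau=h^2-1$, with $h(0)=h_0$. Hence $(a^{-1/2})_\tau=-ha^{-1/2}$ and $(a^{-1/2})_{\tau\tau}=a^{-1/2}$. This yields the two formulas, together with $h=-1+O(e^{-2\tau})$ and $t_m-t\asymp e^{-3\tau}$. Since $(a^{3/2})'=h\to-1$, we get $a^{3/2}\sim t_m-t$, which gives the limit for $f$.

Next, $\ell=a^{3/2}/t-h=1+O(e^{-2\tau})$, and it remains to check that $\ell>0$. If $h_0\le-1$, then $h\le-1$ throughout and this is clear. Otherwise $|h|<1$, and we use $\ell(0)>0$ and $(t\ell)_\tau=t(1-h^2)>0$.
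\end{proof}

\subsection{The local Cauchy problem}
\begin{proposition}\label{t:loc}
Let $k\ge3$ and $u_0\in\cX^k$. Then \eqref{e:sys} has a unique maximal solution with $|u|_k$ locally bounded. As long as $\|u\|_k\le1$, we have $|u(\tau)|_k\le Ce^{C\tau}|u_0|_k$, and the solution can be continued. For $3\le j\le k$, $\|u(\tau)\|_j$ is then uniformly equivalent to a continuous function of $\tau$.
\end{proposition}
\begin{proof}
Write \eqref{e:sys} as $\partial_\tau u=\mathcal N[u]-(0,\cG[e^\sigma-1])$, where $\mathcal N[u]=-\mathsf A^i(u)\sD_iu+\mathsf B(\tau,\theta,u)$ and $\mathsf B(\tau,\theta,0)=0$. The matrices $\mathsf A^i$ are symmetrized by $\mathsf A^0=\operatorname{diag}(c^2E,I)>0$.

In Class I, Lemma \ref{t:grav} shows that the terms of order zero are bounded by $C(\|u\|_k)|u|_k$. They are also Lipschitz for $|\cdot|_0$ on bounded subsets of $\cX^k$. These are the two properties needed in the standard iteration for symmetric hyperbolic systems, which is bounded in the high norm and contracts in the low norm \cite{Kato}, \cite[Ch.~2]{Majda}. The linear energy estimates are taken with the weights $\sech(\zeta-z)$ and are uniform in $z$. The existence time depends only on a bound for $|u_0|_k$, and Gronwall's inequality gives the exponential bound.

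In Class II, $\mathcal N$ maps affine states to affine states. Put $\bar u=\chi_-u_-+\chi_+u_+$, and decompose $\cG[e^\sigma-1]=\chi_-\cG_-+\chi_+\cG_++\tilde\cG$ by Lemma \ref{t:grav}. The system is equivalent to $\dot u_\pm=\mathcal N[u_\pm]-(0,\cG_\pm)$ together with
\begin{align*}
\partial_\tau\tilde u+\mathsf A^i(u)\sD_i\tilde u={}&(\mathsf A^i(\bar u)-\mathsf A^i(u))\sD_i\bar u+\mathsf B(u)-\mathsf B(\bar u)\\
&+\bigl\{\mathcal N[\bar u]-\chi_-\mathcal N[u_-]-\chi_+\mathcal N[u_+]\bigr\}-(0,\tilde\cG).
\end{align*}
The term in braces is smooth and supported in $|\zeta|\le1$, and $|u_\pm|\lesssim\|u\|_0$. Multiplication by $\cosh(\alpha\zeta)$ adds only terms of order zero. So the system for $(u_-,u_+,\cosh(\alpha\zeta)\tilde u)$ has the same two properties, and the same iteration applies.

Finally, the energies $\sum_{|I|\le j}\int\sech(\zeta-z)\,Z^Iu\cdot\mathsf A^0Z^Iu\,dV$ are locally Lipschitz in $\tau$, uniformly in $z$. Their supremum over $z$ is therefore continuous.
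\end{proof}

\end{document}
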